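\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\Cy}{{\mathcal C}}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf HKT metrics and singular\\[2mm] Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
HKT metrics play the role of K\"ahler metrics in hypercomplex geometry.
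Soldatenkov and Verbitsky proved that a smooth holomorphic Lagrangian
fibration on a compact HKT manifold with Obata holonomy in $SL(n,\H)$
has a K\"ahler base. We remove the smoothness and compactness assumptions
and prove the converse: an $SL(n,\H)$-manifold with a proper Lagrangian
fibration over a normal space is HKT if and only if the base is K\"ahler.
The fibers can have arbitrary singularities. We also show that the Barlet
space of an HKT $SL(n,\H)$-manifold is K\"ahler on an open set containing
all Lagrangian and coisotropic cycles. Examples show that the holonomy
assumption cannot be dropped, and that for proper maps it is not enough
to assume that the general fiber is Lagrangian.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{HKT metrics and Lagrangian fibrations}

A {\bf hypercomplex structure} on a manifold $M$ of real dimension $4n$
consists of three complex structures $I,J,K$ which multiply as the
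imaginary quaternions. Obata \cite{Ob} associated with it a canonical
torsion-free connection. When the holonomy of this connection lies in
$SL(n,\H)$, one speaks of an {\bf $SL(n,\H)$-manifold}.

Most hypercomplex manifolds are not K\"ahler. A substitute for a
K\"ahler metric is an HKT metric, introduced by Howe and Papadopoulos
\cite{HP}; see \cite{GP} for its geometry and \cite{V1} for its Hodge
theory. Fino and Grantcharov \cite{FG} found compact hypercomplex
manifolds without such metrics, and one would like to have criteria for
their existence.

Grantcharov and Verbitsky \cite{GV} constructed on each
$SL(n,\H)$-manifold a closed form $\Psi$ calibrating the holomorphic
Lagrangian subvarieties. In the HKT case they also obtained calibrations
for coisotropic subvarieties. Using $\Psi$, Soldatenkov and Verbitsky
proved that if $M$ is a compact HKT $SL(n,\H)$-manifold and
$\phi\colon(M,I)\to X$ is a holomorphic submersion with Lagrangian
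fibers, then $X$ is K\"ahler (\cite[Theorem 3.4]{SV}). This gave a new
obstruction to HKT metrics.

The assumption that $\phi$ is a submersion is restrictive: it already
excludes elliptic K3 surfaces. In the presence of singular fibers, the
argument of \cite{SV} gives a K\"ahler current, and so shows only that
$X$ is bimeromorphic to a K\"ahler manifold (\cite[Remark 3.5]{SV}).

Our main result, Theorem \ref{main}, treats all fibers and turns the
obstruction into a criterion. {\em An $SL(n,\H)$-manifold with a proper
holomorphic Lagrangian fibration over a normal complex space $X$ admits an
HKT metric if and only if $X$ is K\"ahler.} The fibers may be singular,
reducible or multiple, and $X$ may be singular or non-compact. Moreover,
a class on $X$ is K\"ahler exactly when its pullback gives an HKT class.

\subsection{Spaces of cycles and the role of the assumptions}

In K\"ahler geometry, singular fibers are handled by a theorem of
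Varouchas \cite{Va}: a normal space which is the image of an irreducible
K\"ahler space under a proper equidimensional map is K\"ahler. In the same
way, the space of compact cycles of a K\"ahler manifold is K\"ahler
(\cite{Va}, \cite{BV}). The method is to integrate local
$\partial\overline\partial$-potentials of a power of the K\"ahler form over
cycles. We apply this method to the calibrations of \cite{GV}. The
difference is that these forms vanish on many complex planes, so strict
positivity needs a separate argument.

In Theorem \ref{cycles} we obtain an HKT version of the theorem on cycle
spaces. It applies to all cycles in which every component has a tangent
space generating $TM$ over the quaternions. This condition is open,
involves no metric, and holds for Lagrangian and coisotropic cycles.

In Section \ref{examples} we disprove two natural further extensions of
the main theorem. First, we give a smooth Lagrangian fibration of a
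compact HKT manifold, with flat Obata connection, over a Hopf surface.
Hence it is not enough to assume that the restricted holonomy lies in
$SL(n,\H)$. Second, following \cite{SV}, we ask that {\em all} fibers be
Lagrangian. For proper fibrations on K\"ahler holomorphic symplectic
manifolds it suffices to ask this of the general fiber, by Matsushita's
equidimensionality theorem (\cite{Ma}; see also
\cite[Proposition 114]{CKS}). We show that on non-compact HKT
$SL(n,\H)$-manifolds equidimensionality can fail, and that the base can
then be non-K\"ahler. Two questions not settled by these examples are
stated in Remark \ref{open}.

\section{Preliminaries}

Complex spaces are reduced and second countable, and $M$ is connected.
Hodge types, complex subspaces and subvarieties refer to $I$. We put
$dd^c=\ii\partial\overline\partial$.

\subsection{Hypercomplex manifolds and HKT metrics}

A metric $g$ on $(M,I,J,K)$ is {\bf hyperhermitian} if it is preserved by
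$I$, $J$ and $K$. Put $\omega_L=g(L\cdot,\cdot)$ for $L=I,J,K$. The form
$\Omega=\omega_J+\ii\omega_K$ has type $(2,0)$, and $g$ is {\bf HKT} if
$\partial\Omega=0$.

The group $SU(2)$ of unit quaternions acts on forms, and this action
commutes with the Obata connection $\nabla$. A form has {\bf weight} $r$
if it lies in a sum of copies of the $r$-th symmetric power of the standard
representation. The weights in $\Lambda^pM$ are at most $\min(p,4n-p)$.
By \cite[Theorem 5.7]{V1}, $g$ is HKT if and only if $d\omega_I$ has
weight one.

To a real $(1,1)$-form $\beta$ we attach the symmetric tensor
\[
g[\beta](v,w)=\beta(v,Iw)+\beta(Jv,IJw).
\]
It is preserved by $I,J,K$, and
\begin{equation}\label{fund}
g[\beta](I\cdot,\cdot)=\beta-J^*\beta=2\beta-\beta_0,
\end{equation}
where $\beta_0=\beta+J^*\beta$ is $SU(2)$-invariant. The second part of
the next lemma is well known (see \cite{GP}, \cite{V2}).

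\begin{lemma}\label{average}
\begin{enumerate}
\item If $\beta\geq0$, then $g[\beta]\geq0$, and its kernel is
$\ker\beta\cap J\ker\beta$.
\item If $d\beta=0$ and $g[\beta]>0$, then $g[\beta]$ is an HKT metric.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear. For the second, (\ref{fund}) gives
$d\omega_I=-d\beta_0$. The form $d\beta_0$ is the antisymmetrization of
$\nabla\beta_0$, which is a $1$-form with values in $SU(2)$-invariant
forms. Hence it has weight one.
\end{proof}

\subsection{$SL(n,\H)$-manifolds and coisotropic calibrations}

An $SL(n,\H)$-manifold has a non-zero parallel $(2n,0)$-form $\Phi$, which
we normalize to be real and positive in the quaternionic sense. Acting on
$\Phi$ by $\mathfrak{sl}_2(\C)$, one obtains a real parallel, hence closed,
$(n,n)$-form $\Psi$ of weight $2n$. Its value on the complex $n$-plane $W$
spanned by $e_1,\dots,e_n\in T^{1,0}_pM$ is a positive multiple of
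$\Phi(e_1,J\overline e_1,\dots,e_n,J\overline e_n)$; see
\cite[Lemma 2.1]{SV} and its proof. Thus $\Psi|_W>0$ if
$W\oplus JW=T_pM$, and $\Psi|_W=0$ otherwise.

\begin{definition}
A complex subspace $W\subset T_pM$ is {\bf spanning} if $W+JW=T_pM$. An
irreducible subvariety is {\bf spanning} if its tangent space at some
smooth point is spanning.
\end{definition}

For any hyperhermitian metric, the $\Omega$-orthogonal of $W$ is
$(JW)^\perp$. Therefore coisotropic subspaces, and in particular
Lagrangian ones, are spanning.

Recall that a real $(m,m)$-form is {\bf weakly positive} if it is
non-negative on all complex $m$-planes. This property is preserved by
multiplication with a semipositive $(1,1)$-form, and by integration along
the fibers of a proper holomorphic submersion. The forms in the next lemma
are, up to constants, the coisotropic calibrations of \cite{GV}.

\begin{lemma}\label{calib}
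Let $M$ be an $SL(n,\H)$-manifold with an HKT metric, and put
$\Psi_k=\Psi\wedge\omega_I^k$. Let $W\subset T_pM$ be a complex
$(n+k)$-plane, identified with its unit polyvector. Then:
\begin{enumerate}
\item $d\Psi_k=0$, and $\Psi_k\wedge\beta_0=0$ for each $SU(2)$-invariant
$2$-form $\beta_0$;
\item $\Psi_k(W)\geq0$, with strict inequality if and only if $W$ is
spanning;
\item $\Psi_{k+1}(W\wedge\nu\wedge I\nu)\geq
\Psi_k(W)\operatorname{dist}(\nu,W)^2$ for all $\nu\in T_pM$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We count weights as in \cite{SV}. The only possible weights of
$\Psi\wedge d\omega_I$ are $2n\pm1$, and that of $\Psi\wedge\beta_0$ is
$2n$. These weights do not occur in degrees $2n+3$ and $2n+2$, so both
products vanish.

2. For any unitary basis of $W$, the number $\Psi_k(W)/k!$ is the sum of
the values of $\Psi$ on the coordinate $n$-planes. Hence it is
non-negative, and it is positive exactly when $W$ contains a spanning
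$n$-plane. A spanning subspace contains an $\H$-basis of $T_pM$, and
therefore contains such a plane.

3. We may assume that $\nu\perp W$. Let $\omega_\nu$ be the pullback of the
area form of $\C\nu$ under the orthogonal projection. Then
$\omega_I-\omega_\nu\geq0$, so $\Psi_k\wedge(\omega_I-\omega_\nu)$ is
weakly positive. Evaluating it on $W\wedge\nu\wedge I\nu$ gives the claim.
\end{proof}

\subsection{K\"ahler spaces and analytic cycles}

A function on a complex space is {\bf smooth}, or {\bf plurisubharmonic}
(psh), if it extends to such a function in local embeddings
$z\colon U\hookrightarrow\C^N$. It is {\bf strictly psh} if locally it
remains psh after subtracting $\epsilon|z|^2$ for some $\epsilon>0$. It is
{\bf pluriharmonic} if locally it is the real part of a holomorphic
function. A {\bf form with local potentials} $\eta=dd^c\lambda_i$ is given
by smooth real functions $\lambda_i$ on an open cover, with pluriharmonic
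differences. It is {\bf K\"ahler} if the $\lambda_i$ are strictly psh. On
a manifold this is the usual notion.

Let $\Cy_m(M)$ be the Barlet space of non-zero effective compact $m$-cycles
of $(M,I)$. For an $(m,m)$-form $\chi$ on an open set $U\subset M$, the
function $F_\chi(c)=\int_c\chi$ is defined on the open set of cycles
supported in $U$. We use the following classical results.

\begin{itemize}
\item[(A)] A continuous function on a complex space is psh if it is
subharmonic along every holomorphic disc (\cite{FN}). It is also psh if
it is psh outside a nowhere dense analytic subset containing the singular
locus (\cite[\S1]{D1}).

\item[(B)] Let $\rho_i$ be continuous strictly psh functions on an open
cover of $X$, with pluriharmonic differences. Then there is a continuous
function $f$ on $X$ such that all $\rho_i+f$ are smooth and strictly psh
(\cite[Theorem 1]{Va}).

\item[(C)] If $\chi$ is continuous, then so is $F_\chi$ (\cite{BM}). If
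$\chi$ is smooth and $\overline\partial\chi=0$, then $F_\chi$ is
holomorphic (\cite{BV}).

\item[(D)] Let $\phi\colon M\to X$ be a proper holomorphic surjection onto
a normal space, with fibers of pure dimension $m$. There is a holomorphic
map $X\to\Cy_m(M)$, $x\mapsto c_x$, such that $c_x$ has support
$\phi^{-1}(x)$ and is reduced at regular values $x\in X_{\rm reg}$
(\cite{B}, \cite{BM}).

\item[(E)] A compact analytic subset $Z\subset M$ of dimension $m$ has a
basis of neighborhoods $U$ with $H^{p,q}_{\overline\partial}(U)=0$ for all
$q>m$ (\cite{D2}, \cite{AG}).
\end{itemize}

The next lemma is due to Varouchas \cite{Va}. We include its short proof.

\begin{lemma}\label{ddc}
Let $Z\subset M$ be a compact analytic subset of dimension $m$. For germs
of smooth forms along $Z$, the following holds.
\begin{enumerate}
\item A closed real $(m+1,m+1)$-form $\Theta$ equals $dd^c\chi$ for a real
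$(m,m)$-form $\chi$.
\item A real $(m,m)$-form $\chi$ with $dd^c\chi=0$ equals
$\tau+\overline\tau$ for a $\overline\partial$-closed $(m,m)$-form $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closed germs of degree greater than $2m$ are exact, because $Z$ has no
cohomology in these degrees.

1. Write $\Theta=d\gamma$ with $\gamma$ real, and let $\gamma^{p,q}$ be its
component with the largest $q$. Then $q\geq m+1$ and
$\overline\partial\gamma^{p,q}=0$, so
$\gamma^{p,q}=\overline\partial\sigma$ by (E). If $q>m+1$, subtract
$d(\sigma+\overline\sigma)$ from $\gamma$ and repeat. We end with
$\gamma=\overline\partial\sigma+\partial\overline\sigma$ for an
$(m,m)$-form $\sigma$. Then $\Theta=dd^c(2\operatorname{Im}\sigma)$.

2. The form $\overline\partial\chi$ is closed, so it equals $d\gamma$.
Subtracting exact forms as above, we remove the components $\gamma^{p,q}$
with $q>m$. Using the conjugate of (E), we then remove those with $p>m$.
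Now $\gamma$ has type $(m,m)$, with $\partial\gamma=0$ and
$\overline\partial\gamma=\overline\partial\chi$. Take
$\tau=\frac12(\chi-\gamma+\overline\gamma)$.
\end{proof}

Given a closed real $(m+1,m+1)$-form $\Theta$ on $M$, we call the local
functions $F_\chi$ with $dd^c\chi=\Theta$ the {\bf potentials of $\Theta$}.
By Lemma \ref{ddc} and (C), they exist near each point of $\Cy_m(M)$, they
are continuous, and their differences are pluriharmonic.

\section{Lagrangian fibrations with singular fibers}

\subsection{A criterion for the existence of HKT metrics}

\begin{definition}\label{fibration}
Let $M$ be a hypercomplex manifold of real dimension $4n$. A
{\bf holomorphic Lagrangian fibration} is a proper holomorphic surjection
$\phi\colon(M,I)\to X$ onto a normal complex space with two properties.
All fibers have pure dimension $n$, and the form $\Omega$ of some
hyperhermitian metric on $M$ vanishes on the smooth part of each reduced
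fiber. The fibration is {\bf smooth} if it is a submersion of manifolds.
\end{definition}

\begin{remark}\label{transversal}
On an $SL(n,\H)$-manifold this means that, after a conformal change of the
metric, all fibers are calibrated by $\Psi$ (\cite{GV}). This is the
condition used in \cite{SV}. As there, the metric is auxiliary and need
not be HKT.

A proper surjective holomorphic submersion with vertical bundle $V$ is a
Lagrangian fibration as soon as $TM=V\oplus JV$
(cf.\ \cite[Remark 3.3]{SV}). Indeed, for any Hermitian form $\eta$ on
$X$, the tensor $g[\phi^*\eta]$ is a metric with $V\perp JV$.
\end{remark}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $M$ be an $SL(n,\H)$-manifold and $\phi\colon(M,I)\to X$ a holomorphic
Lagrangian fibration.
\begin{enumerate}
\item $M$ admits an HKT metric if and only if $X$ is K\"ahler.
\item Let $\eta$ be a form with local potentials on $X$. Then
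$\eta+dd^cw$ is K\"ahler for some $w\in C^\infty(X)$ if and only if
$g[\phi^*\eta+dd^cu]$ is an HKT metric for some $u\in C^\infty(M)$.
\end{enumerate}
\end{theorem}

The two directions are Propositions \ref{down} and \ref{up} below. Each
holds under weaker assumptions.

\subsection{K\"ahler metrics on the base}

For an equidimensional map, a condition at one point of $M$ is enough, and
the fibers can have any dimension $m\geq n$.

\begin{proposition}\label{down}
Let $M$ be an $SL(n,\H)$-manifold with an HKT metric $g$. Let
$\phi\colon(M,I)\to X$ be a proper holomorphic surjection onto a normal
space, with fibers of pure dimension $m=n+k$. If some fiber has a spanning
component, then $X$ is K\"ahler. If moreover $g=g[\phi^*\eta+dd^cu]$, where
$\eta$ has local potentials, then the K\"ahler form can be taken to be
$\eta+dd^cw$ with $w\in C^\infty(X)$.
\end{proposition}

\begin{proof}
Let $X^0\subset X_{\rm reg}$ be the set of regular values. It is connected,
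and its complement is a nowhere dense analytic set. Let $c_x$ be the cycles
from (D). The function $x\mapsto\int_{c_x}\Psi_k$ is continuous on $X$. It
is constant on $X^0$, because $\Psi_k$ is closed. So it equals a constant
$v$ everywhere. Computing $v$ on a fiber with a spanning component, we get
$v>0$ from Lemma \ref{calib}.

Pull back the potentials of $\Psi_{k+1}$ to $X$. We obtain continuous local
functions $\rho(x)=\int_{c_x}\chi$ with pluriharmonic differences. On
$X^0$ they are smooth and satisfy $dd^c\rho=\phi_*\Psi_{k+1}$.

Let $z\colon U\hookrightarrow\C^N$ be a local embedding near an arbitrary
point of $X$. Since $\phi$ is proper, after shrinking $U$ we have
$\omega_I\geq\epsilon\,\phi^*dd^c|z|^2$ on $\phi^{-1}(U)$ for some
$\epsilon>0$. Hence $\Psi_k\wedge(\omega_I-\epsilon\,\phi^*dd^c|z|^2)$ is
weakly positive. Integrating along the fibers, we find
\[
dd^c\rho\geq\epsilon v\,dd^c|z|^2\quad\text{on }U\cap X^0.
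\]
By (A), the continuous function $\rho-\epsilon v|z|^2$ is psh on all of
$U$. By (B), there is a continuous function $f$ on $X$ such that the
functions $\rho+f$ are the potentials of a K\"ahler form.

Suppose now that $g=g[\phi^*\eta+dd^cu]$, and write locally
$\eta=dd^c\lambda$. By (\ref{fund}) and Lemma \ref{calib},
\[
\Psi_{k+1}=2\Psi_k\wedge dd^c(\phi^*\lambda+u).
\]
So we may take $\chi=2(\phi^*\lambda+u)\Psi_k$. Then
$\rho+f=2v(\lambda+w)$, where
\[
w(x)=\frac{f(x)}{2v}+\frac1v\int_{c_x}u\,\Psi_k
\]
is defined on all of $X$. The function $w$ is smooth because $\rho+f$ and
$\lambda$ are smooth, and $\eta+dd^cw$ is K\"ahler.
\end{proof}

\subsection{HKT metrics on the total space}

The opposite direction needs no assumption on holonomy. The tensor
$g[\phi^*\eta]$ degenerates at the critical points of $\phi$, and we
correct it one stratum at a time. Similar inductions are familiar in
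K\"ahler geometry (cf.\ \cite{D2}, \cite{DP}).

\begin{proposition}\label{up}
Let $M$ be a hypercomplex manifold, $\phi\colon(M,I)\to X$ a holomorphic
Lagrangian fibration, and $\eta$ a K\"ahler form on $X$. Then
$g[\phi^*\eta+dd^cu]$ is an HKT metric for some $u\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Put $G_0=g[\phi^*\eta]\geq0$ and $G(u)=g[dd^cu]$. By Lemma \ref{average},
it suffices to achieve $G_0+G(u)>0$.

\medskip
{\bf Step 1.} Every locally closed complex submanifold $S$ of $M$ contained
in a fiber $F$ satisfies
\begin{equation}\label{noline}
TS\cap J(TS)=0.
\end{equation}
Indeed, let $\Omega$ be as in Definition \ref{fibration}, and let
$r\colon\widetilde F\to F$ be a resolution. By continuity, $r^*\Omega=0$.
The proper surjection $r^{-1}(S)\to S$ has local holomorphic sections over
a dense open subset of $S$. Hence $\Omega|_S=0$, that is, $TS\perp J(TS)$.

\medskip
{\bf Step 2.} Choose closed analytic subsets
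$M=Y_0\supset Y_1\supset\dots\supset Y_\ell=\emptyset$ such that
$S_j=Y_j\setminus Y_{j+1}$ is smooth and $\phi|_{S_j}$ has locally constant
rank. Here the rank is computed in local embeddings of $X$. One can take for
$Y_{j+1}$ the singular locus of $Y_j$ together with the loci where the rank
drops on its components.

Let $v_j=\sum_a\kappa_a|f_a|^2$, where $\{\kappa_a\}$ is a partition of
unity on $M$ and $f_a$ is a tuple of local generators of the ideal of
$Y_j$. At the points of $Y_j$ we have
$dd^cv_j=\sum_a\kappa_a\,dd^c|f_a|^2\geq0$. At $p\in S_j$ the kernel of this
form is $T_pS_j$. So the kernel of $\phi^*\eta+dd^cv_j$ at $p$ is
$T_pS_j\cap\ker d\phi$. By the constant rank theorem, this is the tangent
space of a submanifold contained in a fiber. Now (\ref{noline}) and
Lemma \ref{average} give
\begin{equation}\label{stratum}
G_0+G(v_j)\geq0\ \text{ on } TM|_{Y_j},\qquad
G_0+G(v_j)>0\ \text{ on } TM|_{S_j}.
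\end{equation}

\medskip
{\bf Step 3.} Fix a compact set $Q\subset M$. By descending induction we
find $u_j\in C^\infty(M)$ with $G_0+G(u_j)>0$ at all points of $Q\cap Y_j$.
Start with $u_\ell=0$. If $u_{j+1}$ is constructed, then
$G_0+G(u_{j+1})>0$ on an open set $O\supset Q\cap Y_{j+1}$. For $0<t<1$ put
$u_j=(1-t)v_j+tu_{j+1}$, so that
\[
G_0+G(u_j)=(1-t)\bigl(G_0+G(v_j)\bigr)+t\bigl(G_0+G(u_{j+1})\bigr).
\]
By (\ref{stratum}), this is positive on $O\cap Y_j$ for every $t$. For
small $t$ it is also positive on the compact set
$(Q\cap Y_j)\setminus O\subset S_j$. Taking $j=0$, we obtain positivity on
$Q$. This finishes the proof for compact $M$.

\medskip
{\bf Step 4.} In general, fix a metric $h$ on $M$. Choose smooth real
functions on $X$ with no common zero, whose supports are compact and form a
locally finite family. Let $\psi_i$ be their pullbacks to $M$; these have
compact support. Step 3 gives functions $f_i$ and constants $\delta_i>0$
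with $G_0+G(f_i)\geq2\delta_ih$ on $\operatorname{supp}\psi_i$.

Since $\psi_i$ comes from $X$, the forms
$\ii\partial\psi_i\wedge\overline\partial\psi_i$ and $\pm dd^c\psi_i^2$ are
bounded above by a multiple of $\phi^*\eta$. By the Leibniz rule, the
following inequalities hold on every tangent vector, with positive
constants depending on $i$:
\[
G(\psi_i^2f_i)\geq\psi_i^2G(f_i)-C|\psi_i|\sqrt{G_0\,h}-CG_0
\geq\delta_i\psi_i^2h-C_iG_0.
\]
Choose $\epsilon_i>0$ with $\sum\epsilon_iC_i\leq1$, and let
$u=\sum\epsilon_i\psi_i^2f_i$. This sum is locally finite, and
$G_0+G(u)\geq\sum\epsilon_i\delta_i\psi_i^2h>0$.
\end{proof}

Every component of a Lagrangian fiber is spanning. Hence Propositions
\ref{down} and \ref{up} together prove Theorem \ref{main}.

\section{Spaces of Lagrangian and coisotropic cycles}

We now consider cycles which need not be the fibers of a map. Let
$\Cy_m^+(M)\subset\Cy_m(M)$ be the set of cycles all of whose components
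are spanning. It contains every $m$-cycle which is Lagrangian or
coisotropic for some hyperhermitian metric.

\begin{theorem}\label{cycles}
Let $M$ be an $SL(n,\H)$-manifold admitting an HKT metric, and let
$n\leq m<2n$. Then $\Cy_m^+(M)$ is open in $\Cy_m(M)$, and it is a K\"ahler
space.
\end{theorem}

\begin{proof}
Write $m=n+k$. Suppose that $c_i\to c_0\in\Cy_m^+(M)$ and that each $c_i$
has a non-spanning component $Z_i'$. These components stay in a compact set
and have bounded volume. By Bishop's compactness theorem (see \cite{BM}), a
subsequence converges to a non-zero cycle supported in $|c_0|$. The integral
of $\Psi_k$ is positive on this cycle and zero on each $Z_i'$, which
contradicts (C). This proves openness.

Fix $c_0=\sum k_jZ_j\in\Cy_m^+(M)$, and let $F=F_\chi$ be a potential of
$\Psi_{k+1}$ on a neighborhood $S$ of $c_0$. In Steps 1--3, shrinking $S$
as needed, we find a holomorphic map $a\colon S\to\C^r$ and $\epsilon>0$
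such that
\begin{equation}\label{finite}
a^{-1}(0)=\{c_0\},\qquad F-\epsilon|a|^2\ \text{ is psh.}
\end{equation}

\medskip
{\bf Step 1.} For each $j$ choose a point of $Z_j$ where $|c_0|$ is smooth
and has a spanning tangent space. Around these points take disjoint charts
with coordinates $(t,w)\in\C^m\times\C^{2n-m}$, in which $|c_0|=\{w=0\}$.
Choose a relatively compact polydisc $D\times B$ centered at the origin,
the same in all charts, and a number $\delta>0$ with the following property.
At each point of $D\times B$, every plane $W=\{dw=L\,dt\}$ with
$|L|\leq\delta$ satisfies $\Psi_k(W)\geq\delta$. This is possible by
Lemma \ref{calib} and continuity.

For $c$ near $c_0$, the part of $c$ in the $j$-th polydisc is the graph of
a $k_j$-valued function on $D$. Denote its branches, repeated according to
multiplicity, by $w_{jl}(c,t)\in B$. Let $N(c,t)$ be the vector of all power
sums $\sum_l(w_{jl}^{(i)})^q$, where $1\leq q\leq k_j$ and $w^{(i)}$ is the
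$i$-th coordinate of $w$. By the definition of the complex structure on
$\Cy_m(M)$, the map $N$ is holomorphic on $S\times D$. Clearly
$N(c_0,\cdot)=0$.

Conversely, if $N(c,\cdot)=0$, then all branches vanish, so $c=c_0+c'$ with
$c'$ effective or zero. The volume is continuous on $\Cy_m(M)$, and non-zero
cycles in a fixed compact set have volume bounded away from zero. Hence
$c=c_0$ when $S$ is small.

Expand the components of $N$ in powers of $t$. The ring
$\mathcal O_{S,c_0}$ is Noetherian. So there are finitely many Taylor
coefficients $a=(a_1,\dots,a_r)$ which generate the same ideal as all the
coefficients, and whose differentials generate the same submodule of
$\Omega^1_{S,c_0}$ as the differentials of all the coefficients. Modulo any
power of the ideal $(t)$, the components of $N$ are then combinations of
the $a_i$, and those of the partial differential $d_SN$ are combinations of
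the $da_i$. By Krull's intersection theorem,
\begin{equation}\label{krull}
N=\sum_i b_i'(c,t)\,a_i,\qquad d_SN=\sum_i b_i(c,t)\,da_i
\end{equation}
near $(c_0,0)$, with holomorphic vector-valued $b_i$ and $b_i'$. Shrink $S$
and $D$ so that (\ref{krull}) holds on $S\times D$ with bounded
coefficients. The first equality gives $a^{-1}(0)=\{c_0\}$.

Let $s\mapsto c_s$ be any holomorphic disc in $S$. The second equality in
(\ref{krull}) and the Cauchy estimates give
\begin{equation}\label{norms}
\sup_D|\partial_sN|^2\leq C_1|\partial_sa|^2,\qquad
|\partial_sa|^2\leq C_1\int_D|\partial_sN|^2,
\end{equation}
where $C_1$ does not depend on the disc.

\medskip
{\bf Step 2.} Outside a proper analytic subset of $D$, the branches
$w_{jl}(c,\cdot)$ are locally holomorphic. Let $E_c\subset D$ be the union
of this subset and the set where $|\partial_tw_{jl}|>\delta$ for some $j,l$.
Up to a constant factor, the sum $\sum_{j,l}\int_D|\partial_tw_{jl}|^2$ is
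bounded by
\[
\int_c\kappa\,dd^c|w|^2\wedge(dd^c|t|^2)^{m-1},
\]
where $\kappa\geq0$ is a cut-off function supported in the charts and equal
to $1$ on the polydiscs. This integral is continuous in $c$ and vanishes at
$c_0$. So the measure of $E_c$ tends to zero as $c\to c_0$. Shrink $S$ so
that this measure is at most $1/(2C_1^2)$. Then (\ref{norms}) gives, along
each disc,
\begin{equation}\label{good}
\int_{D\setminus E_{c_s}}|\partial_sN|^2\geq\frac1{2C_1}|\partial_sa|^2.
\end{equation}

\medskip
{\bf Step 3.} Let $\Gamma\subset\Delta\times M$ be the graph of a
holomorphic disc $\Delta\ni s\mapsto c_s\in S$. It is an $(m+1)$-cycle,
proper over $\Delta$. Denote the projections to $\Delta$ and $M$ by $p_1$
and $p_2$. By Fubini's theorem, $F(c_s)=p_{1*}([\Gamma]\wedge p_2^*\chi)$
as distributions. Since $[\Gamma]$ is closed,
\[
dd^cF(c_s)=p_{1*}\bigl([\Gamma]\wedge p_2^*\Psi_{k+1}\bigr).
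\]
The measure $[\Gamma]\wedge p_2^*\Psi_{k+1}$ is non-negative. We bound it
from below by keeping only the branches
$(s,t)\mapsto(t,w_{jl}(c_s,t))$ with $t\notin E_{c_s}$.

On such a branch, the tangent plane $W$ of $c_s$ has slope at most $\delta$.
Hence $\Psi_k(W)\geq\delta$, and the distance from
$\nu=(0,\partial_sw_{jl})$ to $W$ is at least a fixed positive multiple of
$|\partial_sw_{jl}|$. Also
$|\partial_sN|^2\leq C\sum_{j,l}|\partial_sw_{jl}|^2$, because $B$ is
bounded. The third part of Lemma \ref{calib} and (\ref{good}) now give
\[
dd^cF(c_s)\geq
\epsilon'\Bigl(\int_{D\setminus E_{c_s}}|\partial_sN|^2\Bigr)dd^c|s|^2
\geq\epsilon\,dd^c|a(c_s)|^2,
\]
with $\epsilon',\epsilon>0$ independent of the disc. By (A), this proves
(\ref{finite}).

\medskip
{\bf Step 4.} It remains to pass from (\ref{finite}) to strict
plurisubharmonicity. The expression $dd^cF$ does not depend on the
potential, and by Step 3 it is a non-negative measure along each disc in
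$\Cy_m^+(M)$.

Since $a^{-1}(0)=\{c_0\}$, we may shrink $S$ so that $a$ is a proper map to
a ball in $\C^r$ and $S$ has an embedding $z$ into an open subset of an
affine space. Let $\psi$ be the pullback by $a$ of a compactly supported
smooth real function on this ball, equal to $1$ at the origin. Then
$u=\psi^2|z|^2$ has compact support in $S$, and we extend it by zero. Along
any disc in $S$, the Leibniz rule and the Cauchy--Schwarz inequality give
$dd^cu\geq\frac12\psi^2dd^c|z|^2-C\,dd^c|a|^2$. Together with
(\ref{finite}), this yields
\[
dd^cu\geq\tfrac12\psi^2dd^c|z|^2-C'\,dd^cF
\]
along every disc in $\Cy_m^+(M)$.

Choose such data $(u_i,\psi_i,z_i,C_i')$ so that the supports form a locally
finite family and the $\psi_i$ have no common zero in $\Cy_m^+(M)$. Take
$\epsilon_i>0$ with $\sum\epsilon_iC_i'\leq1$. Along every disc,
\[
dd^c\Bigl(F+\sum\epsilon_iu_i\Bigr)\geq
\frac12\sum\epsilon_i\psi_i^2\,dd^c|z_i|^2.
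\]
By (A), the continuous local functions $F+\sum\epsilon_iu_i$ are strictly
psh. Their differences are pluriharmonic, so (B) gives a K\"ahler form.
\end{proof}

\begin{remark}
The spanning condition cannot be omitted in Proposition \ref{down} or in
Theorem \ref{cycles}. Let $M_1$ be a non-K\"ahler HKT $SL(2,\H)$-manifold,
as in Example \ref{k3} below, and let $T$ be a hyperk\"ahler torus of at
least the same dimension. The fibers of $M_1\times T\to M_1$ have at least
half the dimension of the product, and their parameter space is not
K\"ahler.
\end{remark}

\section{Examples and counterexamples}\label{examples}

\subsection{Compact fibrations}

We first recall a standard construction (see \cite{Sw}, \cite{GV}). It
shows that singular Lagrangian fibrations occur outside hyperk\"ahler
geometry.

\begin{example}\label{k3}
Let $Y\to\C P^1$ be an elliptic K3 surface with a hyperk\"ahler metric, and
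let $E$ be an elliptic curve. Let $P\to Y$ be a principal $E$-bundle with a
connection form $\zeta$ whose curvature is non-zero and $SU(2)$-invariant.
Let $b$ be the coordinate on the second factor of $M=P\times E$. Then $M$ is
a non-K\"ahler $SL(2,\H)$-manifold with HKT form
$\Omega=\Omega_Y+\zeta\wedge db$. This form vanishes on the fibers of
$M\to\C P^1\times E$. So this map is a Lagrangian fibration, and it has
singular fibers.
\end{example}

Without the holonomy assumption, the base can fail to be K\"ahler even for
a smooth fibration.

\begin{theorem}\label{hopf}
For each $n\geq2$ there is a compact HKT manifold of real dimension $4n$,
with flat Obata connection, which has a smooth holomorphic Lagrangian
fibration over a manifold with odd first Betti number. This base is not
bimeromorphic to a K\"ahler manifold.
\end{theorem}

\begin{proof}
Equip $\C^2$ with $I=\ii$ and $J(z_1,z_2)=(-\overline z_2,\overline z_1)$.
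This flat hypercomplex structure descends to the Hopf surface
$H=(\C^2\setminus0)/(z\sim ez)$. It also descends to the torus
$T=E\times E$, where $E=\C/(\Z+2\pi\ii\Z)$. In real dimension four every
hyperhermitian metric is HKT, since there are no $(3,0)$-forms. Hence
$M=H\times T$ is HKT.

Consider the holomorphic submersion
\[
\phi\colon H\times E\times E\to H,\qquad \phi(z,a,b)=e^{-a}z.
\]
Its vertical space $V$ at $(z,a,b)$ has the complex basis $(z;1,0)$,
$(0;0,1)$. The operator $J$ sends these vectors to $(Jz;0,1)$ and
$(0;-1,0)$. Since $z$ and $Jz$ form a basis of $\C^2$, we get
$TM=V\oplus JV$. By Remark \ref{transversal}, $\phi$ is a Lagrangian
fibration, and its base has $b_1=1$. For $n>2$, multiply $\phi$ by $n-2$
copies of the projection $T\to E$.
\end{proof}

\subsection{Fibrations which are not equidimensional}

\begin{theorem}\label{jump}
There exist a non-compact $SL(6,\H)$-manifold $M$ with an HKT metric $g$,
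and a proper holomorphic surjection $\phi\colon(M,I)\to X$ with connected
fibers onto a normal space, with the following properties. The general
fiber is a torus which is Lagrangian with respect to $g$, and $X$ is not
K\"ahler.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $A=\C^n/\Lambda$ be a compact torus, and
$\iota\colon Y\to A$ a holomorphic immersion of a connected projective
manifold. Let $B\subset\C^n$ be a small ball centered at $0$. Consider the
following neighborhood of the zero section in the conormal bundle:
\[
X'=\Bigl\{(y,\xi)\in Y\times B\ :\
\sum_l\xi_l\,\iota^*dz_l=0\text{ on }T_yY\Bigr\}.
\]
It is a closed $n$-dimensional submanifold of $Y\times B$, so it has a
K\"ahler form $\eta$.

Define $\mu\colon X'\to A$ by $\mu(y,\xi)=\iota(y)+\overline\xi$. The
conjugates of the conormal vectors at $y$ form the orthogonal complement of
$T_yY$ in $\C^n$. So $\mu$ is a local diffeomorphism when $B$ is small. Let
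$L$ be the real vector space underlying $\C^n$. The $L$-valued form
$\alpha=d\mu$ identifies $T_xX'$ with $L$, and the complex structure of $X'$
becomes an operator $j=j_x$ on $L$. The real coordinates of $\mu$ are
pluriharmonic. Hence the form $\alpha'=-j\alpha$ is closed as well.

Thus $X'$ is a special complex manifold in the sense of \cite{ACD}. Cort\'es
and Hasegawa \cite[Section 6]{CH} showed that the tangent bundle of such a
manifold is hypercomplex. We check directly what we need for its quotient
$M=X'\times A$. On $TM=L\oplus L$ put
\[
I(v,w)=(jv,-jw),\quad J(v,w)=(-w,v),\quad K(v,w)=(-jw,-jv).
\]
These operators satisfy the quaternionic relations. Let $t$ be the
$L$-valued local coordinate on the factor $A$. The components of
$\alpha+\ii dt$, in a real basis of $L$, form a closed coframe of type
$(1,0)$ for $J$. The components of $\alpha'+\ii dt$ form such a coframe for
$K$. So $J$ and $K$ are integrable, and hence so is $I$ (\cite{Ob}).

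Let $\Phi_J$ be the exterior product of the $2n$ components of
$\alpha+\ii dt$. It is a holomorphic volume form on $(M,J)$. We have
$I^*(\alpha+\ii dt)=j(\alpha-\ii dt)$ and $\det j=1$, so
$I^*\Phi_J=\overline\Phi_J$. It follows that
$\nabla\Phi_J=\theta\otimes\Phi_J$ with $\theta$ real. The equation
$0=d\Phi_J=\theta\wedge\Phi_J$ then forces $\theta=0$. Therefore $M$ is an
$SL(n,\H)$-manifold.

The projection $\pi\colon(M,I)\to X'$ is holomorphic. Its fibers are tori,
and its vertical bundle satisfies $TM=V\oplus JV$. By Lemma \ref{average}
and Remark \ref{transversal}, $g=g[\pi^*\eta]$ is an HKT metric for which
these tori are Lagrangian.

\medskip
{\bf Step 2.} We now choose $Y$. Let $Z$ be Hironaka's smooth complete
algebraic threefold which is not K\"ahler (\cite[Appendix B]{Ha}). Let
$Y_0\to Z$ be a birational morphism from a smooth projective threefold, and
let $A$ be an abelian variety of dimension $6$. Embed $Y_0\times A$ in a
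projective space, and let $Y$ be its intersection with six general
hyperplanes.

Then $Y$ is a smooth connected threefold which meets each $\{y\}\times A$.
So the induced map $f\colon Y\to Z$ is surjective and generically finite.
The projective lines tangent to the submanifolds $Y_0\times\{a\}$ form a
family of dimension at most $11$. It takes $12$ conditions for a line to lie
in six hyperplanes. Hence none of these lines lies in all six, and the
projection $Y\to A$ is an immersion. We apply Step 1 to it.

\medskip
{\bf Step 3.} The map $X'\to Z\times B$, $(y,\xi)\mapsto(f(y),\xi)$, is
proper, and generically finite onto its image. Let $X'\to X\to Z\times B$ be
its Stein factorization. Then $X$ is normal and $X'\to X$ is a modification.
The composition $\phi\colon M\to X'\to X$ is proper and has connected fibers.
Its general fiber is a fiber of $\pi$.

The image of the zero section $Y\subset X'$ is a compact irreducible
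subvariety of $X$ which maps finitely onto $Z\times\{0\}$. If $X$ were
K\"ahler, this subvariety would be K\"ahler. Then $Z$ would be K\"ahler, by
the theorem of Varouchas quoted in the introduction. This contradicts the
choice of $Z$.
\end{proof}

\begin{example}
Equidimensionality already fails for $n=2$. Let $Y$ be a curve of genus two
in its Jacobian $A$, and apply Step 1 above. The map $X'\to B$,
$(y,\xi)\mapsto\xi$, is proper, and has degree two over $B\setminus0$. Its
Stein factorization contracts the zero section to a point. The resulting
map $M\to X$ has Lagrangian tori as all of its fibers except one, which is
the threefold $Y\times A$.
\end{example}

\begin{remark}\label{open}
We do not know whether the manifold in Theorem \ref{jump} can be chosen
compact. We also do not know whether, in Theorem \ref{hopf}, one can arrange
the fibers to be Lagrangian for the HKT metric itself. Neither question
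affects Theorem \ref{main}, which covers all Lagrangian fibrations on
$SL(n,\H)$-manifolds in the sense of Definition \ref{fibration}.
\end{remark}

\end{document}
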